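\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\E}{\mathbf E}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sk}{\mathsf{Sk}}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Regret for Jointly Private Linear Contextual Bandits\\ Using Gaussian Sketches of the 2nd-Moment Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the minimax regret of $d$-dimensional linear contextual bandits under $(\epsilon,\delta)$-joint differential privacy, when the action sets form an arbitrary fixed sequence. This answers an open problem of Azize and Basu (COLT 2024). Over $T$ rounds privacy costs an additive $\widetilde\Theta(d/\epsilon)$, whereas the earlier upper bound on this cost was $\tO(d^{3/4}\sqrt{T/\epsilon})$. We give three algorithms, all built on an online version of Sheffet's private ridge regression. (i) If each action set spans at most $k\le d$ dimensions, we get the optimal regret $\tO(\sqrt{kdT}+d/\epsilon)$. (ii) If each has at most $K$ actions and $T\ge d^4$, we get $\tO(\sqrt{dT}+d/\epsilon)$, with polylogarithmic dependence on $K$. (iii) If rewards must also be protected from an observer who sees every action, we get $\tO(d\sqrt T+d^{3/2}/\epsilon)$, even for adaptively chosen action sets, and we prove a matching lower bound.
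\end{abstract}

\section{Introduction}

An algorithm is differentially private~\cite{DMNS06} if its output distribution barely reacts to the data of any one individual. This paper concerns privacy in \emph{linear contextual bandits}. In each of $T$ rounds a user arrives with a set $\D_t\subset\mathbb R^d$ of actions, which encodes her context. The learner picks $x_t\in\D_t$ and sees a reward of mean $\ip{x_t}\theta$, where $\theta$ is unknown. A user's own action must depend on her context. So one asks for \emph{joint} differential privacy: her data should barely affect the actions of the other users.

Shariff and Sheffet~\cite{SS18} obtained regret $\tO(d\sqrt T+d^{3/4}\sqrt{T/\epsilon})$ in this model. However, the known lower bound for $K$ actions is only $\Omega(\sqrt{dT\log K}+d/(\epsilon+\delta))$~\cite{HZZ22}. Azize and Basu~\cite{AB24} posed closing the gap as an open problem. The term $\sqrt{T/\epsilon}$ has a simple cause. The algorithm of~\cite{SS18} adds isotropic noise to the 2nd-moment matrix of the actions, so it needs a ridge coefficient of order $\sqrt d/\epsilon$, which can bias every round.

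In contrast, an additive cost of privacy is known when the action set never changes~\cite{HGFD22}, and when the action sets are drawn i.i.d.~\cite{CLRS25}. There one can learn the geometry of the actions from one batch of users and apply it to the next batch. An arbitrary sequence of action sets offers no such batches. To the best of our knowledge this case has remained open.\footnote{Our account of the bandit literature extends through 2025, and we cannot rule out overlap with later work.}

\paragraph{Our Contribution.} We show that the privacy term of the lower bound is the right one. Each of our three algorithms is a private form of a standard bandit technique.

\emph{1. Inverse-gap weighting.} If every $\D_t$ spans at most $k$ dimensions, we obtain regret $\tO(\sqrt{kdT}+d/\epsilon)$. So the regret is $\tO(d\sqrt T+d/\epsilon)$ for unrestricted action sets, and $\tO(\sqrt{dT}+d/\epsilon)$ for a constant number of actions. This is our main result (Section~\ref{sec:igw}).

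\emph{2. Successive elimination.} If $|\D_t|\le K$, we obtain regret $\tO(\sqrt{dT}+d/\epsilon+d^{5/2})$, where $K$ enters only through logarithms. The last term is absorbed once $T\ge d^4$ (Section~\ref{sec:elim}).

\emph{3. Optimism.} The first two algorithms use the fact that joint privacy does not show the observer the protected user's own action. Without relying on this, we obtain regret $\tO(d\sqrt T+d^{3/2}/\epsilon)$. This bound also holds for adaptively chosen action sets (Section~\ref{sec:ucb}).

Finally, Section~\ref{sec:lower} shows that all three bounds are optimal up to logarithmic factors, once $T$ exceeds a small polynomial in $d$ and $1/\epsilon$. The third requires a new lower bound. It shows that the secrecy of a user's own action is worth a factor of $\sqrt d$ in the cost of privacy.

\paragraph{Our proof technique.} Our starting point is Sheffet's analysis~\cite{She15} of the Johnson-Lindenstrauss mechanism of~\cite{BBDS12}. In the likelihood ratio of a Gaussian sketch with $r$ rows, the determinant and the exponent cancel to first order. So the sketch hides any datapoint whose \emph{leverage} is about $\epsilon/\sqrt r$, and small leverage can be enforced by padding the data. Sheffet pads with a multiple of the identity. Since only leverage matters, we pad with a small fraction of our own previous release. The error is then relative in every direction, and the ridge coefficient no longer depends on $\epsilon$. Each user scales down her own contribution to keep its leverage small.

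Two more ingredients bring the cost of privacy from $d^{3/2}/\epsilon$ down to $d/\epsilon$. First, a secret \emph{random} vector costs privacy according to the largest eigenvalue of its 2nd-moment matrix, rather than the trace. We choose the distribution of the action to exploit this. Second, the learner's actions must not align with its own privacy noise. We therefore run a chain of regressions, each of which collects its data using only the estimate of the preceding one.

Several components are borrowed. We use tree aggregation~\cite{DNPR10,CSS11}. Preconditioning by an earlier private estimate is from~\cite{KLSU19}, and Frobenius-norm privacy bounds for Gaussian samples appear in~\cite{EKKL20}. Iterative refinement with fresh sketches appears in~\cite{PW16} and, with privacy, in~\cite{LSSLW26}. Scalar versions of our weights appear in~\cite{HZZG22,CLRS25}. Inverse-gap weighting is from~\cite{AL99,FR20}, and its log-determinant form is from~\cite{FGMZ20}. Our induction along the chain follows~\cite{AHKLLS14,SX22}. Splitting rounds into levels to gain independence is due to Auer~\cite{Auer02}. All proofs appear in the appendices.

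\section{Preliminaries and Notation}

\paragraph{Notation.} We write $\|v\|_P=\sqrt{v\T Pv}$, and $\preceq$ for the positive semi-definite order. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. Throughout, $\epsilon,\delta\in(0,1)$ and
\[\Lambda=\lceil C_0\ln(2dT/\delta)\rceil,\qquad r=\lceil C_1d\Lambda^3\rceil,\qquad \alpha=\frac{\epsilon}{C_2\Lambda^5},\qquad \Gamma=C_3\Lambda^3,\]
where $C_0,\dots,C_3$ are large absolute constants. The notation $\tO$ hides powers of $\Lambda$. A quantity is \emph{negligible} if it is at most $(2dT\Lambda)^{O(1)}e^{-\Lambda}$. By the choice of $C_0$, every such quantity below is at most $\delta/T^3$. We write \emph{w.h.p.}\ for ``except with negligible probability''.

\paragraph{The Gaussian Distribution and Sketches.} For $G\succ0$ let $\Sk(G)=G^{1/2}WG^{1/2}$. Here $W=\frac1rR\T R$, and $R$ is a fresh $(r\times d)$-matrix of i.i.d.\ standard Gaussians. So $\Sk(G)$ is the empirical 2nd moment of $r$ samples from $\N(0,G)$. We use three standard facts.
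\begin{itemize}
\item The singular values of $R$ lie in $\sqrt r\pm(\sqrt d+\sqrt{2\Lambda})$, except with probability $2e^{-\Lambda}$~\cite{DS01}. Hence $\|W-I\|\le1/(36\Lambda)$ w.h.p.
\item For i.i.d.\ standard Gaussians $g_i$ and weights $a_i\ge0$, we have $|\sum_ia_i(g_i^2-1)|\le2\|a\|_2\sqrt\Lambda+2\|a\|_\infty\Lambda$, except with probability $2e^{-\Lambda}$~\cite{LM00}. By polarization, for fixed $v,w$ we have w.h.p.
\begin{equation}\label{eq:bilinear}|v\T(\Sk(G)-G)w|\le4\sqrt{\Lambda/r}\,\|v\|_G\|w\|_G.\end{equation}
\item The operator $U_\varrho f(g)=\E_{g'}f(\varrho g+\sqrt{1-\varrho^2}g')$ satisfies $\|U_\varrho f\|_{1+\varrho^{-2}}\le\|f\|_2$ under the standard Gaussian measure (hypercontractivity~\cite{Nel73}).
\end{itemize}

\paragraph{Linear Contextual Bandits.} User $t$ holds a finite set $\D_t$ in the unit ball and a reward function $y_t:\D_t\to[-1,1]$. The learner sees $\D_t$, picks $x_t$ and then sees $y_t(x_t)$. For regret bounds we assume that $\E y_t(x)=\ip x\theta$ with $\|\theta\|\le1$. The \emph{regret} is $\E\sum_t\max_{x\in\D_t}\ip{x-x_t}\theta$. By default the sets $\D_t$ are arbitrary but fixed in advance, and the functions $y_t$ are independent. In the \emph{adaptive} setting, $\D_t$ and the law of $y_t$ may depend on the past.

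\paragraph{Differential Privacy.} Two random variables are \emph{$(\epsilon,\delta)$-close} if the probability of any event under either one is at most $e^\epsilon$ times its probability under the other, plus $\delta$. We say \emph{$\epsilon$-close} when the additive term is negligible. Closeness is preserved by post-processing and by mixtures. The values of $\epsilon$ add up under adaptive composition and along a chain of hybrids.

\begin{definition}[cf.~\cite{SS18}]
A learner is \emph{$(\epsilon,\delta)$-jointly private} if, on any two sequences of users that differ only in user $t$, the actions $(x_s)_{s\ne t}$ are $(\epsilon,\delta)$-close. It is \emph{private with public actions} if, in addition, the whole action sequences are $(\epsilon,\delta)$-close when only $y_t$ differs.
\end{definition}
Privacy is required for all reward functions, whether or not they fit the linear model.

\section{Online Ridge Regression --- Pad with the Previous Release}\label{sec:reg}

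Algorithm~\ref{alg:reg}, which we call a \emph{regressor}, receives a matrix $\Phi_t\succeq0$ and a vector $z_t$ in each round. Both are zero if nobody feeds it. It privately tracks
\[V_t=\lambda I+\sum_{s\le t}\Phi_s\qquad\text{and}\qquad\theta_t^\circ=V_t^{-1}\sum_{s\le t}z_s .\]
Ordinary ridge regression is the case $\Phi=xx\T$, $z=yx$.

Let $\mathcal I_t=\{t-2^a+1,\dots,t\}$, where $2^a$ is the largest power of two dividing $t$. Each prefix $\{1,\dots,t\}$ is a disjoint union of blocks $\mathcal I_u$, $u\in\mathcal E(t)$, with $|\mathcal E(t)|\le\Lambda$. Each round lies in at most $\Lambda$ blocks.

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwIn{A ridge coefficient $\lambda\in[1,d]$ and a stream $(\Phi_t,z_t)$.}
Set $P_0=\lambda I$ and $\hat\theta_0=0$.\;
\For{$t=1,\dots,T$}{
Set $F_t=\sum_{s\in\mathcal I_t}\Phi_s$ and $G_t=F_t+P_{t-1}/(8\Lambda)$.\;
Release $S_t^0=\Sk(G_t)$, with $W$ conditioned on $\|W-I\|\le1/8$.\;
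Set $P_t=\lambda I+\sum_{u\in\mathcal E(t)}S_u^0$ and $\theta_t^0=0$.\;
\For{$i=1,\dots,\Lambda$}{
Let $c_t^i$ be the point of the unit ball closest to $\theta_t^{i-1}$ in $\|\cdot\|_{P_t}$.\;
Release $S_t^i=\Sk(G_t)-P_{t-1}/(8\Lambda)$.\;
Release $h_t^i=\sum_{s\in\mathcal I_t}z_s-F_tc_t^i+\xi_t^i$, where $\xi_t^i\sim\N(0,2\Lambda^3P_t)$.\;
Set $\theta_t^i=\theta_t^{i-1}+P_t^{-1}\Big(\sum_{u\in\mathcal E(t)}\big[h_u^i+S_u^i(c_u^i-\theta_t^{i-1})\big]-\lambda\theta_t^{i-1}\Big)$.\;}
Output the \emph{frame} $P_t$ and the \emph{estimate} $\hat\theta_t=\theta_t^\Lambda$.\;}
\caption{Private Online Ridge Regression\label{alg:reg}}
\end{algorithm}

\begin{definition}\label{def:adm}
Let $P=P_{t-1}$. Suppose user $t$ draws a random pair $(x,\psi)\in\D_t\times\mathbb R^d$ and feeds $\Phi=\E[\psi x\T]$ and $z=y_t(x)\psi$, where expectations are over her draw. This input is \emph{admissible} if $\Phi$ is symmetric and
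\[\|P^{-1/2}\Phi P^{-1/2}\|_F\le\frac{\alpha}{\sqrt d},\qquad\|\psi\|_{P^{-1}}\le1,\qquad\E[\psi\psi\T]\preceq\alpha^2P,\qquad\E[\psi\psi\T]\preceq\Phi .\]
\end{definition}

In all our algorithms, a user's action and inputs depend only on her data, her own coins and the earlier releases. The \emph{view} against user $t$ consists of all releases of all regressors, together with the coins and actions of all other users.

\begin{theorem}\label{thm:priv}
Condition on the rounds before $t$. If one admissible input of user $t$ is replaced by $(0,0)$, the views against her before and after the change are $(\epsilon/4)$-close. If $\|\psi\|_{P^{-1}}\le\alpha$ always, this holds even conditionally on her draw.
\end{theorem}

We call a stream \emph{non-adaptive given a $\sigma$-field $\G$} if two conditions hold. First, $\G$ determines all frames and the laws of all draws $(x,\psi)$. Second, given $\G$, the following are mutually independent and keep their stated laws: the draws, the reward functions of the users who feed the regressor, and the standard Gaussians used in the steps $i\ge1$.

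\begin{theorem}\label{thm:acc}
Assume that all inputs are admissible, and let $B=\max_t\|\theta_t^\circ-\theta\|_{P_t}$.
\begin{enumerate}
\item[(a)] W.h.p., $\|\hat\theta_t-\theta\|_{P_t}=O(B+\Lambda^3\sqrt d)$ for all $t$.
\item[(b)] Suppose the stream is non-adaptive given $\G$. Then for each $t$ and each $\G$-measurable vector $v$, w.h.p.
\[|\ip v{\hat\theta_t-\theta+\lambda V_t^{-1}\theta}|\le\Gamma\|v\|_{P_t^{-1}} .\]
\end{enumerate}
\end{theorem}

So the private estimate has the bias of exact ridge regression and, up to logarithms, the same noise. The parameter $\epsilon$ only restricts which inputs are admissible.

\section{Inverse-Gap Weighting --- Hide the Action to Reduce the Noise}\label{sec:igw}

Define $\phi(\mu)=\mu/(1+\sqrt\mu/\alpha)$, and apply it to matrices through their eigenvalues. Fix a set $\D$, a frame $P$, an estimate $\vartheta$ and a parameter $\eta>0$. Write $\tilde x=P^{-1/2}x$, and let $H$ be the span of $\{\tilde x:x\in\D\}$. For a distribution $p$ on $\D$ let $M_p=\E_p[\tilde x\tilde x\T]$. The \emph{design} for $(\D,P,\vartheta)$ is a fixed maximizer $p$ of the concave function
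\begin{equation}\label{eq:design}
\eta\,\E_p\ip x\vartheta+\ln\det(M_p|_H)+\frac2\alpha\tr\sqrt{M_p}.
\end{equation}
The log-determinant pays for the noise in the rewards. The last term pays for privacy.

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwIn{A bound $N$ on $\sum_t\dim\operatorname{span}\D_t$.}
Set $J=\lceil\log_2(T+1)\rceil$ and $\eta=\sqrt{N/d}+1/\alpha$.\;
Start regressors $1,\dots,J$ with $\lambda=d$. Call their current outputs $P^{(j)},\hat\theta^{(j)}$, and let $\hat\theta^{(0)}=0$.\;
\For{$t=1,\dots,T$}{
Draw a level $j=j_t$ with probability $\pi_j=2^{j-1}/(2^J-1)$, and let $P=P^{(j)}$.\;
Let $p$ be the design for $(\D_t,P,\hat\theta^{(j-1)})$, and play $x\sim p$.\;
Set $\psi=P^{1/2}(I+\sqrt{M_p}/\alpha)^{-1}\tilde x$.\;
Feed $\Phi=P^{1/2}\phi(M_p)P^{1/2}$ and $z=y_t(x)\psi$ to regressor $j$.\;}
\caption{Chained Inverse-Gap Weighting\label{alg:igw}}
\end{algorithm}

\begin{theorem}\label{thm:igw}
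Algorithm~\ref{alg:igw} is $(\epsilon,\delta)$-jointly private. If $\sum_t\dim\operatorname{span}\D_t\le N$, its regret is $\tO(\sqrt{dN}+d/\epsilon)$. In particular, if every action set spans at most $k$ dimensions, the regret is $\tO(\sqrt{kdT}+d/\epsilon)$.
\end{theorem}

Note that the matrix fed to the regressor depends on the design and not on the action drawn from it. The action enters only through $z$.

\section{Successive Elimination --- Finitely Many Actions}\label{sec:elim}

In this section $|\D_t|\le K$, and we replace $dT$ by $dTK$ in the definitions of $\Lambda$ and of ``negligible''. Elimination needs a small bias, so we take $\lambda=1$. Then about $d^{3/2}/\epsilon$ rounds may contain an action whose leverage is too large to be fed at full weight. We hand most of these rounds to Algorithm~\ref{alg:igw}.

\begin{algorithm}[htb]
\DontPrintSemicolon
Set $L=\max\{1,\lceil\frac12\log_2(T/d)\rceil\}$, and start regressors $1,\dots,L$ with $\lambda=1$.\;
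Set $s_j=2^{-j}/(2\Gamma)$, $\ \omega_j=\min\{s_j^2,\alpha s_j\}$ and $q_j=\min\{1,\alpha/(\sqrt d\,\omega_j)\}$.\;
Start a separate copy of Algorithm~\ref{alg:igw} with $N=3Ld^{5/2}\Lambda/\alpha$. In rounds that are not handed to it, it sees the action set $\{0\}$.\;
\For{$t=1,\dots,T$}{
Set $\mathcal X=\D_t$.\;
\For{$j=1,\dots,L$}{
Let $P,\hat\theta$ be the current outputs of regressor $j$.\;
\If{some $x\in\mathcal X$ has $\|x\|_{P^{-1}}>s_j$}{
Take the first such $x$, and draw $\kappa\sim\mathrm{Bernoulli}(q_j)$.\;
If $\kappa=1$ play $x$. Otherwise hand the round, with all of $\D_t$, to Algorithm~\ref{alg:igw}.\;
Feed regressor $j$ as in Definition~\ref{def:adm} with $\psi=\kappa\omega_jx/\|x\|_{P^{-1}}^2$, and end the round.\;}
Keep in $\mathcal X$ only those $x$ with $\max_{x'\in\mathcal X}\ip{x'-x}{\hat\theta}\le2\cdot2^{-j}$.\;}
Play any $x\in\mathcal X$.\;}
\caption{Private Successive Elimination\label{alg:elim}}
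\end{algorithm}

\begin{theorem}\label{thm:elim}
Algorithm~\ref{alg:elim} is $(\epsilon,\delta)$-jointly private, and its regret is $\tO(\sqrt{dT}+d/\epsilon+d^{5/2})$.
\end{theorem}

\section{Optimism --- Adaptive Action Sets and Public Actions}\label{sec:ucb}

Our last algorithm uses a single regressor, and picks its action deterministically from the releases.

\begin{algorithm}[htb]
\DontPrintSemicolon
Start a regressor with $\lambda=d$, and call its current outputs $P,\hat\theta$.\;
\For{$t=1,\dots,T$}{
Play $x\in\D_t$ maximizing $\ip x{\hat\theta}+\Gamma\sqrt d\,\|x\|_{P^{-1}}$.\;
Set $w=(1+\|x\|_{P^{-1}}/\alpha)^{-1}$, and feed $\Phi=wxx\T$ and $z=wy_t(x)x$.\;}
\caption{Private Optimism\label{alg:ucb}}
\end{algorithm}

\begin{theorem}\label{thm:ucb}
Algorithm~\ref{alg:ucb} is $(\epsilon,\delta)$-private with public actions. Its regret is $\tO(d\sqrt T+d^{3/2}/\epsilon)$, also in the adaptive setting.
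\end{theorem}

Up to logarithms, the bound of~\cite{SS18} is below $T$ only when $T\ge d^{3/2}/\epsilon$. In that whole range $d^{3/2}/\epsilon\le d^{3/4}\sqrt{T/\epsilon}$.

\section{Comparison to the Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
In each case below there are a fixed sequence of action sets and a vector $\theta$ with $\|\theta\|\le1$ on which the learner has the stated regret.
\begin{enumerate}
\item[(a)] If $T\ge d^2$ and $1\le k\le d$, any learner has regret $\Omega(\sqrt{kdT})$, on sets of dimension at most $k$ and size at most $2^k$.
\item[(b)] If $T\ge d^{3/2}/\epsilon$ and $\delta\le\epsilon$, any jointly private learner has regret $\Omega(d/\epsilon)$, on sets of dimension at most $1$ and size at most $2$.
\item[(c)] If $T\ge d^{3/2}/\epsilon$ and $\delta\le\epsilon/\sqrt d$, any learner that is private with public actions has regret $\Omega(d^{3/2}/\epsilon)$.
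\end{enumerate}
\end{theorem}

Parts (a) and (b) are versions of known bounds~\cite{DHK08,HZZ22}. We include their proofs to confirm them under our normalization. Part (c) is a score attack~\cite{CWZ23}, with a test function chosen to handle adaptively selected actions.

\paragraph{Discussion.} For $T\ge\max\{d^2,d^{3/2}/\epsilon\}$ and $\delta\le\epsilon$, the minimax regret under joint privacy is thus $\widetilde\Theta(\sqrt{kdT}+d/\epsilon)$ for every $k$. Some finer questions remain. Our logarithmic factors are large, and Theorem~\ref{thm:elim} does not recover the exact power of $\log K$. For adaptive action sets with secret actions, we only place the cost of privacy between $d/\epsilon$ and $d^{3/2}/\epsilon$. We have not evaluated the algorithms experimentally.

\appendix
\section{Useful Lemmas}

The first lemma is the cancellation argument of~\cite{She15}, stated for updates of any rank. We claim no novelty for it.

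\begin{lemma}\label{lem:sketch}
Let $G\succ0$ and $\Phi\succeq0$, and suppose $f=\|G^{-1/2}\Phi G^{-1/2}\|_F\le1/\sqrt r$. Then $\Sk(G)$ and $\Sk(G+\Phi)$ are $3f\sqrt{r\Lambda}$-close.
\end{lemma}
\begin{proof}
It suffices to compare the $r$ underlying samples. Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $G^{-1/2}\Phi G^{-1/2}$. After whitening and rotating, the log-likelihood ratio is
\[\tfrac12\sum_i\big(a_iX_i-r\ln(1+\mu_i)\big),\]
where the $X_i$ are independent $\chi^2_r$ variables. Here $a_i=\mu_i/(1+\mu_i)$ if the samples come from $G$, and $a_i=\mu_i$ if they come from $G+\Phi$. Both $a_i$ and $\ln(1+\mu_i)$ lie in $[\mu_i-\mu_i^2,\mu_i]$, so the mean is at most $rf^2/2$ in absolute value. By~\cite{LM00} the deviation from the mean is w.h.p.\ at most $f\sqrt{r\Lambda}+f\Lambda$. As $r\ge\Lambda$, the total is w.h.p.\ at most $3f\sqrt{r\Lambda}$ under either law.
\end{proof}

\begin{lemma}\label{lem:hidden}
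Let $Z$ be a random vector with $\|Z\|\le1$ and $\E[ZZ\T]\preceq\alpha^2I$. Let $g\sim\N(0,I)$ be independent of $Z$. Then $g$ and $g+Z/\sqrt\Lambda$ are $8\alpha$-close.
\end{lemma}
\begin{proof}
The density of $g+Z$ with respect to $g$ is $\ell_Z(g)=\E_Ze^{\ip gZ-\|Z\|^2/2}$. Put $\varrho=\Lambda^{-1/2}$. Then $\ell=\ell_{\varrho Z}$ equals $U_\varrho\ell_Z$. Let $Z'$ be an independent copy of $Z$. Hypercontractivity, and $e^u\le1+u+u^2$ for $|u|\le1$, give
\[\|\ell-1\|_{\Lambda+1}^2\le\|\ell_Z-1\|_2^2=\E e^{\ip Z{Z'}}-1\le\|\E Z\|^2+\E\ip Z{Z'}^2\le2\alpha^2 .\]
By Markov's inequality the event $|\ell-1|>4\alpha$ has probability at most $e^{-\Lambda-1}$ under $g$. By H\"older's inequality it has probability at most $e^{-\Lambda-1}+\sqrt2\alpha e^{-\Lambda}$ under $g+\varrho Z$. Outside this event $|\ln\ell|\le8\alpha$.
\end{proof}

\begin{lemma}\label{lem:frame}
In every run of Algorithm~\ref{alg:reg} we have $P_t\succeq\lambda I$ and $\frac78V_t\preceq P_t\preceq\frac32V_t$. For $u\le t$ we have $P_u\preceq2P_t$ and $G_u\preceq\frac87P_u$. If all inputs are admissible, then also
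\begin{equation}\label{eq:potential}
\sum_t\tr(P_{t-1}^{-1}\Phi_t)\le3d\Lambda\qquad\text{and}\qquad\sum_t\|\lambda V_{t-1}^{-1}\theta\|_{\Phi_t}^2\le2\lambda .
\end{equation}
\end{lemma}
\begin{proof}
We have $\frac78G_u\preceq S_u^0\preceq\frac98G_u$. This gives the lower bounds on $P_t$ and the bound on $G_u$. By induction, $P_t\preceq\frac98(V_t+\frac18\cdot\frac32V_t)\preceq\frac32V_t$. Since $V_t$ increases, $P_u\preceq\frac{12}7P_t$.

For an admissible input, Cauchy-Schwarz gives $\|v\|_\Phi^2=\E[\ip v\psi\ip vx]\le\|v\|_\Phi\|v\|$. So $\Phi\preceq I$ and $V_T\preceq(\lambda+T)I$. Also $Y_t=V_{t-1}^{-1/2}\Phi_tV_{t-1}^{-1/2}\preceq\frac32\alpha I\preceq I$. On $[0,1]$ we have $u\le2\ln(1+u)$, so the first sum is at most
\[\tfrac87\sum_t\tr Y_t\le\tfrac{16}7\ln\det(V_T/\lambda)\le3d\Lambda.\]
On $[0,1]$ we also have $u\le2(1-\frac1{1+u})$. Hence $V_{t-1}^{-1}\Phi_tV_{t-1}^{-1}\preceq2(V_{t-1}^{-1}-V_t^{-1})$, and the second sum telescopes.
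\end{proof}

\section{Privacy Theorems}

\subsection{Privacy Proof for Algorithm~\ref{alg:reg}}

\begin{proof}[Proof of Theorem~\ref{thm:priv}]
Let $P=P_{t-1}$. We pass from $(0,0)$ to $(\Phi,0)$ and then to $(\Phi,z)$. In all three runs, Lemma~\ref{lem:frame} gives $P_u\succeq P/2$ for all $u\ge t-1$.

\emph{From $(0,0)$ to $(\Phi,0)$.} Reveal the view one release at a time. Given the view so far, the inputs of the other users are the same in both runs. So only the $O(\Lambda^2)$ releases of blocks $\mathcal I_u\ni t$ have different conditional laws.

For a sketch, $G_u$ grows by $\Phi$, and $G_u\succeq P/(16\Lambda)$. Lemma~\ref{lem:sketch} applies with $f\le16\Lambda\alpha/\sqrt d$, so the two laws are $O(\alpha\Lambda^3)$-close. The conditioning in $S_u^0$ changes each law by a negligible amount in total variation.

For a vector $h_u^i$, the mean moves by $\Phi c$ for a known $c$ with $\|c\|\le1$. For all $v$ we have $v\T\Phi c=\E[\ip v\psi\ip xc]\le\alpha\|v\|_P$, so $\|\Phi c\|_{P^{-1}}\le\alpha$. The noise covariance dominates $\Lambda P$. By Lemma~\ref{lem:hidden} with a constant $Z$, the two laws are $8\alpha$-close.

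By composition the two views are $O(\alpha\Lambda^5)$-close.

\emph{From $(\Phi,0)$ to $(\Phi,z)$.} The vector $z$ enters the view only through at most $\Lambda^2$ sums $z+\xi_u^i$. Each $\xi_u^i$ has a covariance that is known from the earlier view and dominates $\Lambda^3P$. So the view can be simulated from $\Lambda^2$ independent samples of $\N(z,\Lambda^3P)$, by adding the missing noise when a sample is used. These samples can in turn be simulated from their mean, since their deviations from it are independent of the mean and of $z$. The mean has law $\N(z,\Lambda P)$. As $|y_t|\le1$, the vector $Z=P^{-1/2}z$ satisfies the conditions of Lemma~\ref{lem:hidden}. So the views are $8\alpha$-close. If $\|\psi\|_{P^{-1}}\le\alpha$, these conditions hold for each fixed draw.

The total is $O(\alpha\Lambda^5)$, which is at most $\epsilon/4$ when $C_2$ is large.
\end{proof}

\subsection{Privacy Proofs for Algorithms~\ref{alg:igw}, \ref{alg:elim} and~\ref{alg:ucb}}

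We first check that all inputs are admissible.

In Algorithm~\ref{alg:igw} write $M=M_p$. Indeed $\E[\psi x\T]=P^{1/2}\phi(M)P^{1/2}$. Since $P\succeq dI$, we have $\|\psi\|_{P^{-1}}\le\|\tilde x\|\le1/\sqrt d$. Since $\phi(\mu)\le\alpha\sqrt\mu$, we have $\|\phi(M)\|_F\le\alpha\sqrt{\tr M}\le\alpha/\sqrt d$. Lastly, the 2nd moment of $P^{-1/2}\psi$ is $M(I+\sqrt M/\alpha)^{-2}$, which is dominated by both $\alpha^2I$ and $\phi(M)$.

The input of Algorithm~\ref{alg:ucb} is the special case in which $p$ is a point mass. There $\|\psi\|_{P^{-1}}\le\alpha$.

In Algorithm~\ref{alg:elim}, the matrix $P^{-1/2}\Phi P^{-1/2}$ has rank one and trace $q_j\omega_j\le\alpha/\sqrt d$. Also $\|\psi\|_{P^{-1}}\le\omega_j/s_j\le\alpha$, and $\E[\psi\psi\T]=(\omega_j/\|x\|^2_{P^{-1}})\Phi\preceq\Phi$.

Now fix user $t$. Condition on the earlier rounds and, where they exist, on her coins $j_t$ and $\kappa$. She feeds at most two inputs. By Theorem~\ref{thm:priv}, whose last sentence allows the conditioning on $\kappa$, the view against her is $(\epsilon/2)$-close to the view when she feeds nothing. The latter does not depend on her data. So the views for any two values of her data are $(\epsilon,\delta)$-close, and all three algorithms are jointly private. In Algorithm~\ref{alg:ucb}, $x_t$ is a function of $\D_t$ and the view. This gives privacy with public actions.\qed

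\section{Utility Theorems}

\subsection{Accuracy of Algorithm~\ref{alg:reg}}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Let $E_u^i=S_u^i-F_u$, which is the error of a fresh sketch of $G_u$. Let $A_t=I-P_t^{-1}V_t$. By Lemma~\ref{lem:frame}, $A_t$ has operator norm at most $1/3$ with respect to $\|\cdot\|_{P_t}$. Substituting the definitions gives
\begin{equation}\label{eq:rec}
\theta_t^i-\theta_t^\circ=A_t(\theta_t^{i-1}-\theta_t^\circ)+P_t^{-1}\sum_{u\in\mathcal E(t)}\big[\xi_u^i+E_u^i(c_u^i-\theta_t^{i-1})\big].
\end{equation}

(a) Let $D_i=\max_t\|\theta_t^i-\theta\|_{P_t}$. Then $D_0\le\sqrt{2(d+T)}\le2^\Lambda$. As $\theta$ lies in the unit ball, projecting does not increase the distance to it. So $\|c_u^i-\theta\|_{P_u}\le D_{i-1}$. Since $G_u\preceq\frac87P_u\preceq\frac{16}7P_t$, we get
\begin{equation}\label{eq:center}\|c_u^i-\theta_t^{i-1}\|_{G_u}\le3D_{i-1}.\end{equation}
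W.h.p.\ every sketch has $\|W-I\|\le1/(36\Lambda)$, and every $\xi_u^i$ has $\|\xi_u^i\|_{P_u^{-1}}=O(\Lambda^2\sqrt d)$. In that case
\[\|E_u^i(c_u^i-\theta_t^{i-1})\|_{P_t^{-1}}\le\sqrt{\tfrac{16}7}\cdot\frac{3D_{i-1}}{36\Lambda}\le\frac{D_{i-1}}{6\Lambda}.\]
Now~\eqref{eq:rec} gives $D_i\le(\frac13+\frac16)D_{i-1}+\frac43B+O(\Lambda^3\sqrt d)$. Therefore
\begin{equation}\label{eq:norm}D_i\le2^{\Lambda-i}+O(B+\Lambda^3\sqrt d),\end{equation}
and $i=\Lambda$ proves (a).

(b) Condition on $\G$. We have
\[\theta_t^\circ-\theta+\lambda V_t^{-1}\theta=V_t^{-1}\sum_{s\le t}(z_s-\Phi_s\theta).\]
The $z_s$ are independent, with $\E z_s=\Phi_s\theta$, $\E[z_sz_s\T]\preceq\Phi_s$ and $\|z_s\|_{V_t^{-1}}\le\sqrt{3/2}$. By Bernstein's inequality, w.h.p.
\begin{equation}\label{eq:bern}|\ip v{\theta_t^\circ-\theta+\lambda V_t^{-1}\theta}|=O(\Lambda)\|v\|_{P_t^{-1}}.\end{equation}
Apply this to the columns of each $P_t^{1/2}$, and use $\|\lambda V_t^{-1}\theta\|_{V_t}\le\sqrt\lambda$. This gives $B=O(\Lambda\sqrt d)$ w.h.p.

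It remains to bound $\ip v{\hat\theta_t-\theta_t^\circ}$. Assume $\|v\|_{P_t^{-1}}=1$, and let $v_i=P_t^{-1}(A_t\T)^{\Lambda-i}v$. These vectors are $\G$-measurable, and $\|v_i\|_{P_t}\le3^{i-\Lambda}$. Unrolling~\eqref{eq:rec} gives
\[\ip v{\hat\theta_t-\theta_t^\circ}=-\ip v{A_t^\Lambda\theta_t^\circ}+\sum_{i=1}^\Lambda\sum_{u\in\mathcal E(t)}\Big[\ip{v_i}{\xi_u^i}+v_i\T E_u^i(c_u^i-\theta_t^{i-1})\Big].\]
The first term is at most $3^{-\Lambda}(D_0+B)=O(1)$ in absolute value. The vector $c_u^i-\theta_t^{i-1}$ is a function of $\G$, the inputs and the noise of the steps before $i$. So it is independent of $E_u^i$. By a Gaussian tail bound, \eqref{eq:bilinear}, \eqref{eq:center} and~\eqref{eq:norm}, w.h.p.\ each bracket has absolute value at most
\[3^{i-\Lambda}\cdot O\big(\Lambda^2+\sqrt{\Lambda/r}\,D_{i-1}\big)=3^{i-\Lambda}\cdot O(\Lambda^2+2^{\Lambda-i}).\]
Summing over $u$ and $i$ gives $O(\Lambda^3)$. Together with~\eqref{eq:bern} this proves (b).
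\end{proof}

\subsection{Regret of Algorithm~\ref{alg:igw}}

\emph{Step 1: the design.} Fix a round $t$ and condition on the past. Let $g(x)=\max_{x'\in\D_t}\ip{x'-x}\theta$ be the gap of $x$, and define $\hat g_j$ likewise from $\hat\theta^{(j)}$. For every level $j$, let $p_j,M_j,\Phi^{(j)}$ be the objects that the algorithm would compute if $j_t=j$. Inverses of $M_j$ and $\phi(M_j)$ are taken on the corresponding span $H$, whose dimension is $k_t=\dim\operatorname{span}\D_t$. Define
\[a_j=\frac1\eta\Big(k_t+\frac{\tr\sqrt{M_j}}\alpha\Big),\qquad\Delta_j=\hat\theta^{(j)}-\theta,\qquad m_j=a_j+4\eta\|\Delta_j\|^2_{\Phi^{(j)}}.\]
The gradient in $M$ of the last two terms of~\eqref{eq:design} is $M^{-1}+M^{-1/2}/\alpha=\phi(M)^{-1}$. Also $\tr(\phi(M_j)^{-1}M_j)=\eta a_j$. So first-order optimality of $p_j$ says that for all $x\in\D_t$,
\[\|\tilde x\|^2_{\phi(M_j)^{-1}}+\eta\,\E_{p_j}\hat g_{j-1}\le\eta\,(\hat g_{j-1}(x)+a_j).\]
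Choosing $x$ with $\hat g_{j-1}(x)=0$ gives $\E_{p_j}\hat g_{j-1}\le a_j$. Moreover, by Cauchy-Schwarz and AM-GM,
\begin{equation}\label{eq:amgm}
|\ip x{\Delta_j}|\le\|\tilde x\|_{\phi(M_j)^{-1}}\|\Delta_j\|_{\Phi^{(j)}}\le\frac{\hat g_{j-1}(x)+a_j}{16}+4\eta\|\Delta_j\|^2_{\Phi^{(j)}}.
\end{equation}

\emph{Step 2: the chain.} Let $\Delta_0=-\theta$, $\rho_0=1$ and $\rho_j=\rho_{j-1}/8+m_j$. We claim that
\begin{equation}\label{eq:chain}|\ip x{\Delta_j}|\le g(x)/4+\rho_j\qquad\text{for all }x\in\D_t.\end{equation}
This is clear for $j=0$. Suppose it holds for $j$, and let $\hat x$ maximize $\ip\cdot{\hat\theta^{(j)}}$. Then
\[\hat g_j(x)=g(x)-g(\hat x)+\ip{\hat x-x}{\Delta_j}\le2g(x)+2\rho_j.\]
Substituting this in~\eqref{eq:amgm} gives~\eqref{eq:chain} for $j+1$.

Comparing $x$ with an optimal action in~\eqref{eq:chain} gives $g(x)\le\hat g_j(x)+g(x)/4+2\rho_j$. So $g\le2\hat g_j+3\rho_j$, and hence $\E_{p_j}g\le2a_j+3\rho_{j-1}$. Now $\rho_{j-1}=8^{1-j}+\sum_{1\le i<j}8^{i+1-j}m_i$ and $\pi_j=2^{j-i}\pi_i$. Thus $\sum_j\pi_j\rho_{j-1}\le\frac43\pi_1+\frac83\sum_i\pi_im_i$. As $\pi_1\le1/T$, the expected gap in round $t$ is at most
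\[\frac4T+10\sum_j\pi_j\min\{m_j,2^J\}.\]
The truncation is allowed because gaps are at most $2$, while $\pi_j2^J\ge1$.

Write $m_{j,t}$ for the value of $m_j$ in round $t$. It is determined by the past, and $j_t$ is independent of the past. So the regret is at most
\begin{equation}\label{eq:own}4+10\,\E\sum_t\min\{m_{j_t,t},2^J\}.\end{equation}

\emph{Step 3: summing over the rounds.} For $u=\sqrt\mu/\alpha$ we have $\phi(\mu)/\alpha^2=u^2/(1+u)\ge u-1$. Hence $\eta a_j\le2k_t+\tr\phi(M_j)/\alpha^2$. By~\eqref{eq:potential}, the terms $a_{j_t}$ sum over all rounds to at most
\[\frac{2N}\eta+\frac{3Jd\Lambda}{\eta\alpha^2}.\]

Next fix $j$. Let $\G$ be generated by all the levels $j_t$, by all inputs and noise of regressors $1,\dots,j-1$, and by the matrices $W$ behind the sketches $S_t^0$ of regressor $j$. A design at level $j$ depends only on $\D_t$, $\hat\theta^{(j-1)}$ and $P^{(j)}$. The frame $P^{(j)}$ depends only on earlier designs at level $j$ and on these matrices $W$. By induction on $t$, $\G$ determines all designs and frames at level $j$. The draws, rewards and remaining noise of level $j$ never affect the lower levels. So the stream of regressor $j$ is non-adaptive given $\G$.

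For this regressor write $\Phi_t=\sum_lv_lv_l\T$, where the $v_l$ are the columns of $\Phi_t^{1/2}$. Apply Theorem~\ref{thm:acc}(b) to each $v_l$ at time $t-1$. With~\eqref{eq:potential}, we get w.h.p.
\[\sum_t\|\hat\theta_{t-1}-\theta\|^2_{\Phi_t}\le2\Gamma^2\sum_t\tr(P_{t-1}^{-1}\Phi_t)+2\sum_t\|\lambda V_{t-1}^{-1}\theta\|^2_{\Phi_t}\le6\Gamma^2d\Lambda+4d .\]
The failure event contributes $O(1)$ to~\eqref{eq:own}, because $2^J=O(T)$. So the regret is
\[\tO\Big(\frac N\eta+\frac d{\eta\alpha^2}+\eta d\Big)=\tO\Big(\sqrt{dN}+\frac d\epsilon\Big).\]
This completes the proof of Theorem~\ref{thm:igw}.\qed

\subsection{Regret of Algorithm~\ref{alg:elim}}

Say that a round \emph{stops} at level $j$ if it feeds regressor $j$. The stopping rounds of level $j$, its chosen actions and its frames depend only on the action sets, the lower levels and the matrices $W$ behind its own sketches $S_t^0$. We may therefore simulate the levels one after another, each over the whole horizon, and simulate Algorithm~\ref{alg:igw} last. A level reads a user's coin and reward function only after deciding that her round stops there. So the unread coins and reward functions remain independent, with their original laws. Thus each stream is non-adaptive, and Theorem~\ref{thm:igw} applies conditionally to the rounds handed over.

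Since $\lambda=1$, Theorem~\ref{thm:acc}(b) gives w.h.p.\ $|\ip x{\hat\theta-\theta}|\le2\Gamma\|x\|_{P^{-1}}$ for all rounds, levels and actions. So if a round passes level $j$, all estimates on $\mathcal X$ are accurate to within $2^{-j}$. An optimal action then survives, and every survivor has gap at most $4\cdot2^{-j}$. Hence an action played at level $j$ has gap at most $8\cdot2^{-j}$.

A round that stops at level $j$ has $\tr(P^{-1}\Phi)=q_j\omega_j$. By~\eqref{eq:potential} there are at most $3d\Lambda/(q_j\omega_j)$ such rounds. In expectation at most $3d\Lambda/\omega_j$ of them have $\kappa=1$. So the rounds that are not handed over cost at most
\[O(1)+4\cdot2^{-L}T+\sum_{j\le L}\frac{24d\Lambda}{2^j\omega_j}=\tO\Big(2^{-L}T+2^Ld+\frac d\epsilon\Big)=\tO\Big(\sqrt{dT}+\frac d\epsilon\Big).\]

A level hands over rounds only if $q_j<1$, and then $q_j\omega_j=\alpha/\sqrt d$. So at most $3Ld^{3/2}\Lambda/\alpha$ rounds are handed over, and the bound $N$ is valid. By Theorem~\ref{thm:igw} these rounds cost $\tO(\sqrt{d^{7/2}/\epsilon}+d/\epsilon)=\tO(d^{5/2}+d/\epsilon)$. This completes the proof of Theorem~\ref{thm:elim}.\qed

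\subsection{Regret of Algorithm~\ref{alg:ucb}}

We use Theorem~1 of~\cite{APS11}. Let the vectors $u_s$ be predictable, let the scalars $\nu_s$ be conditionally centered and $1$-subgaussian, and let $V_t=\lambda I+\sum_{s\le t}u_su_s\T$. Then with probability at least $1-e^{-\Lambda}$, for all $t$,
\[\Big\|\sum_{s\le t}\nu_su_s\Big\|^2_{V_t^{-1}}\le2\Lambda+\ln\det(V_t/\lambda).\]
Take $u_s=\sqrt{w_s}x_s$ and $\nu_s=\sqrt{w_s}(y_s(x_s)-\ip{x_s}\theta)$. This gives $B=O(\sqrt{d\Lambda})$ w.h.p., also in the adaptive setting. By Theorem~\ref{thm:acc}(a), w.h.p.\ $\|\hat\theta_t-\theta\|_{P_t}\le\Gamma\sqrt d$ for all $t$.

By optimism, the gap in round $t$ is then at most $2\Gamma\sqrt d\,\ell_t$, where $\ell_t=\|x_t\|_{P_{t-1}^{-1}}$. Let $f_t=\tr(P_{t-1}^{-1}\Phi_t)$. Then $\ell_t^2=f_t+f_t\ell_t/\alpha$, so $\ell_t\le\sqrt{f_t}+f_t/\alpha$. By~\eqref{eq:potential} the regret is at most
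\[O(1)+2\Gamma\sqrt d\,\big(\sqrt{3d\Lambda T}+3d\Lambda/\alpha\big).\]
This completes the proof of Theorem~\ref{thm:ucb}.\qed

\section{Lower Bounds}

We prove Theorem~\ref{thm:lower}. Rewards are independent $\pm1$ variables with the required means, and any leftover rounds have $\D_t=\{0\}$. In each case we bound the regret averaged over a random $\theta$.

\paragraph{Proof of (a).} Take $m=\lfloor d/k\rfloor$ disjoint blocks of $k$ coordinates. For each block, let $n=\lfloor T/m\rfloor$ rounds offer the cube $\{\pm1/\sqrt k\}^k$ on that block. On these coordinates let $\theta_i=\pm s$ uniformly, where $s=\frac18\sqrt{k/n}$, and let $\theta_i=0$ elsewhere. Since $T\ge d^2$, we have $\|\theta\|\le1/2$.

Flipping one sign moves the mean reward by $2s/\sqrt k$ in $n$ rounds. The KL divergence between the two transcripts is thus at most $8ns^2/k=1/8$, and their total variation distance is at most $1/4$. So each sign of each action is wrong with probability at least $3/8$. A wrong sign costs $2s/\sqrt k$. The regret is $\Omega(mns\sqrt k)=\Omega(\sqrt{kdT})$.\qed

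\paragraph{Proof of (b).} For each standard basis vector $e_i$, let $n=\lfloor T/d\rfloor$ rounds offer $\{\pm e_i\}$, with $y_t(-e_i)=-y_t(e_i)$. Let $\theta_i=\pm s$ uniformly, where $s=1/(6n\epsilon)$. Since $T\ge d^{3/2}/\epsilon$, we have $\|\theta\|\le1$.

Flipping $\theta_i$ changes $ns$ reward functions in expectation, under a suitable coupling. The law of $x_t$ does not depend on $y_t$. Changing any other reward function moves it by at most $2\epsilon+\delta\le3\epsilon$ in total variation. So flipping $\theta_i$ moves the law of $x_t$ by at most $1/2$. Each action is therefore wrong with probability at least $1/4$, at cost $2s$. The regret is at least $nds/2=d/(12\epsilon)$.\qed

\paragraph{Proof of (c).} By (b) we may assume $d\ge1000$. Let every $\D_t$ be $\{\pm1/\sqrt d\}^d$. Set
\[c=10^{-3},\qquad s=\frac{cd}{\epsilon T},\qquad\tau=\frac T{cd},\]
so that $s\sqrt d\le c$. Draw $\theta\sim\N(0,s^2I)$, and let the mean reward be $\ip x\theta$ clipped to $[-1,1]$. This is a valid instance whenever $\|\theta\|\le1$. Define
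\[G=\sum_tx_tx_t\T,\qquad A=G(G+\tau I)^{-1},\qquad X=\E[\theta\T A\theta].\]
We show that privacy forces $X$ to be small, and that small $X$ forces large regret.

Fix $\theta$. Let $\E_\theta$ denote expectation over the actions, and let $\E_t^\pm$ denote the same with $y_t$ replaced by the constant $\pm1$. The probability of an action sequence is affine in the mean of each round's reward. Gaussian integration by parts, applied to the map $\theta\mapsto\E_\theta[A]\theta$, therefore gives
\[X=s^2\,\E\tr A+\frac{s^2}2\sum_t\E\Big[(\E_t^+-\E_t^-)\big[\chi_t\ip{x_t}{A\theta}\big]\Big],\]
where $\chi_t$ is the indicator of $|\ip{x_t}\theta|<1$. The law of $x_t$ does not depend on $y_t$. So we may replace the inner function by $f_t=\chi_t\ip{x_t}{(A-I)\theta}$.

We have $|f_t|\le\|\theta\|$. Privacy with public actions, applied to the positive and negative parts of $f_t$, gives
\[|\E_t^\pm f_t-\E_\theta f_t|\le2\epsilon\,\E_\theta|f_t|+2\delta\|\theta\|.\]
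Moreover $\tr A\le T/\tau=cd$, and
\[\sum_tf_t^2\le\tau^2\,\theta\T G(G+\tau I)^{-2}\theta\le\tau\,\theta\T A\theta .\]
By Cauchy-Schwarz,
\[X\le s^2\big(cd+2\epsilon\sqrt{T\tau X}+2\delta Ts\sqrt d\big).\]
With $Y=X/(s^2cd)$ this reads $Y\le1+2\sqrt Y+2\delta\sqrt d/\epsilon\le3+2\sqrt Y$. Hence $Y\le9$.

Since $\|G\|\le T$, we have $G\preceq(T+\tau)A$. So
\[\frac1T\,\E\sum_t\ip{x_t}\theta^2\le\Big(1+\frac\tau T\Big)X\le9s^2(cd+1)\le0.018\,s^2d .\]
It follows that $\E\sum_t\ip{x_t}\theta\le0.14\,Ts\sqrt d$. On the other hand, $\E\max_x\ip x\theta=\sqrt{2/\pi}\,s\sqrt d\ge0.79\,s\sqrt d$.

The draws with $\|\theta\|>1$ contribute at most $2T\,\E\|\theta\|^2\le2c\,Ts\sqrt d$ to the average regret. Hence some $\theta$ with $\|\theta\|\le1$ has regret at least $\frac12Ts\sqrt d=\frac c2d^{3/2}/\epsilon$.\qed

\end{document}
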